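\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Om{\Omega}
\def\om{\omega}
\def\na{\nabla}
\def\weak{\rightharpoonup}

\title{A short proof of the Concentration--Compactness principle for the Adams inequalities in bounded domains and in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V. H. Nguyen found the best exponent in the Concentration--Compactness principle of Lions type for the Adams inequality in $W^{m,\frac nm}_0(\Om)$, and proved two analogues in $W^{m,\frac nm}(\R^n)$. We derive all three theorems from two short lemmas. The first, a consequence of weak lower semicontinuity, bounds the energy of a weakly convergent sequence on all small balls at once. The second, a variant of Hedberg's splitting of the Riesz potential, turns this bound into a pointwise majorant for the exponential. The proof uses no rearrangement, no compact embedding, no defect measure and no form of the Moser--Trudinger or Adams inequality. We also show that the exponent is optimal for every prescribed weak limit.
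\end{abstract}

{\small
\noindent\emph{Mathematics Subject Classification}: 26D10; 46E35.

\noindent\emph{Key words and phrases}: Adams inequality, Concentration--Compactness principle, Riesz potential, best constant.}

\section{Introduction}

Let $\Om$ be a bounded open subset of $\R^n$ and let $1\le m<n$ be an integer. Throughout the paper
\[
q=\frac nm,\qquad q'=\frac n{n-m},
\]
and $\om_n$ is the volume of the unit ball. We write $\na^m=\Delta^{m/2}$ for even $m$ and $\na^m=\na\Delta^{(m-1)/2}$ for odd $m$. The space $W^{m,q}_0(\Om)$ is the completion of $C_0^\infty(\Om)$ for the norm $\|\na^m u\|_q$, and its elements are extended by zero outside $\Om$.

The exponent $q$ is the borderline one for the Sobolev embedding: functions in $W_0^{m,q}(\Om)$ may be unbounded, but they are exponentially integrable. Following the work of Trudinger \cite{T} and Moser \cite{M} on $m=1$, Adams \cite{A} proved that
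\begin{equation}\label{eq:Adams}
\sup_{u\in W_0^{m,q}(\Om),\ \|\na^m u\|_q\le 1}\int_\Om e^{\beta|u|^{q'}}dx<\infty,
\end{equation}
where the largest admissible constant is
\begin{equation}\label{eq:beta}
\beta=\beta(n,m)=\frac1{\om_n\gamma^{q'}},\qquad
\gamma=
\begin{cases}
\dfrac{\Gamma(\frac{n-m}2)}{\pi^{n/2}\,2^m\,\Gamma(\frac m2)}&\text{for even $m$,}\\[3mm]
\dfrac{\Gamma(\frac{n-m+1}2)}{\pi^{n/2}\,2^m\,\Gamma(\frac{m+1}2)}&\text{for odd $m$.}
\end{cases}
\end{equation}

Lions \cite{L} discovered, for $m=1$, that the constant can be increased along any sequence with a nonzero weak limit. The optimal gain was determined by \v Cern\'y, Cianchi and Hencl.

\begin{TheoremA}[\cite{CCH}]
Suppose that $u_j\weak u\not\equiv0$ in $W_0^{1,n}(\Om)$ and $\|\na u_j\|_n\le1$. Then the functions $\exp(\beta(n,1)|u_j|^{n/(n-1)})$ are bounded in $L^p(\Om)$ for $1\le p<(1-\|\na u\|_n^n)^{-1/(n-1)}$, and this range cannot be enlarged.
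\end{TheoremA}

Do \'O and Macedo \cite{OM} treated derivatives of higher order when $q\ge 2n/(n+2)$. For odd $m$ their exponent involves a symmetrization of $\Delta^{(m-1)/2}u$ and is not optimal in general. Nguyen \cite{N} obtained the optimal one,
\[
P_{n,m}(u)=\big(1-\|\na^m u\|_q^q\big)^{-\frac m{n-m}}.
\]
Here and below, a negative power of $0$ is $\infty$. Our purpose is to give a short proof of his theorem.

\begin{theorem}\label{thm1}
Suppose that $u_j\weak u\not\equiv 0$ in $W^{m,q}_0(\Om)$ and $\|\na^m u_j\|_q\le1$. Then
\begin{equation}\label{eq:main}
\sup_j\int_\Om e^{p\beta|u_j|^{q'}}dx<\infty\qquad\text{for } 1\le p<P_{n,m}(u).
\end{equation}
The bound $P_{n,m}(u)$ is sharp. In fact, every $u\in W_0^{m,q}(\Om)$ with $0<\|\na^m u\|_q<1$ is the weak limit of a sequence with $\|\na^m u_j\|_q=1$ along which the integrals in \eqref{eq:main}, with $p=P_{n,m}(u)$, tend to infinity.
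\end{theorem}

The last assertion is slightly stronger than the one in \cite{N}, where one limit $u$ is constructed for each value of $\|\na^m u\|_q$.

On the whole space, the exponential is replaced by
\[
\Phi_{n,m}(t)=\sum_{i\ge q-1}\frac{t^i}{i!},
\]
the sum being over integers $i$. The usual Sobolev space $W^{m,q}(\R^n)$ carries two equivalent norms for which the analogue of \eqref{eq:Adams} is known. The first, used by Ruf and Sani \cite{RS} and by Lam and Lu \cite{LL1}, is given by
\[
\|u\|_{m,q}^q=
\begin{cases}
\|(I-\Delta)^{\frac m2}u\|_q^q&\text{for even $m$,}\\
\|\na(I-\Delta)^{\frac{m-1}2}u\|_q^q+\|(I-\Delta)^{\frac{m-1}2}u\|_q^q&\text{for odd $m$.}
\end{cases}
\]
The second, used by Fontana and Morpurgo \cite{FM}, is given by $\|u\|^q=\|\na^m u\|_q^q+\|u\|_q^q$. The next two theorems are also due to Nguyen \cite{N}. For $m=1$ they coincide, and go back to do \'O, de Souza, de Medeiros and Severo \cite{OSMS}.

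\begin{theorem}\label{thm2}
Suppose that $u_j\weak u\not\equiv0$ in $W^{m,q}(\R^n)$ and $\|u_j\|_{m,q}\le1$. Then
\begin{equation}\label{eq:whole}
\sup_j\int_{\R^n}\Phi_{n,m}\big(p\beta|u_j|^{q'}\big)\,dx<\infty
\end{equation}
for $1\le p<(1-\|u\|_{m,q}^q)^{-\frac m{n-m}}$.
\end{theorem}

\begin{theorem}\label{thm3}
Suppose that $u_j\weak u\not\equiv0$ in $W^{m,q}(\R^n)$ and $\|u_j\|\le1$. Then \eqref{eq:whole} holds for $1\le p<(1-\|u\|^q)^{-\frac m{n-m}}$.
\end{theorem}

We now compare our argument with the earlier ones. The proofs in \cite{N} rest on iterated rearrangement estimates for polyharmonic operators, a reduction to smooth functions, and truncation arguments that depend on the parity of $m$. Symmetrization was avoided for first order derivatives by Li, Lu and Zhu \cite{LLZ}. The simplest earlier proof that we know, and the closest to ours, is that of Hang \cite{H}. It extends an argument of Chang and Hang \cite{CH}, and is written for $W^{1,n}$ of a compact manifold, with the modifications for higher order discussed in \cite[Section 4]{H}. Hang passes to a defect measure and applies the sharp Moser--Trudinger inequality to $\varphi(u_j-u)$, with $\varphi$ a cut-off function. He removes the error terms by Rellich's theorem, adds $u$ back by means of a separate integrability lemma and H\"older's inequality, and concludes with a finite covering.

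We keep the idea, present in \cite{L,CH,H}, that only the energy in small balls matters, but need none of these steps. We bound that energy uniformly in the centre of the ball (Lemma \ref{lem:balls}) and insert the bound directly into the potential representation of $u_j$ (Lemma \ref{lem:pointwise}). The outcome is a pointwise estimate
\[
e^{p\beta|u_j|^{q'}}\le C(1+h_j)^q,\qquad \sup_j\|h_j\|_{L^q(\R^n)}<\infty,
\]
which only has to be integrated. The Adams inequality is not an input, and since no covering is used, the same estimate serves on $\R^n$. The representation formula and the logarithmic test functions come from Adams \cite{A}. Splitting a potential at a radius that depends on the point is Hedberg's method \cite{He}. Because the range of $p$ is open, we can replace his maximal function by a convolution, so that the inequalities of H\"older and Young suffice.

We shall use twice the following consequence of convexity: for $0<\kappa<1$ and $s,t\ge0$,
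\begin{equation}\label{eq:convex}
(s+\kappa t)^{q'}\le(1-\kappa)^{1-q'}s^{q'}+\kappa t^{q'}.
\end{equation}

Section 2 contains the representation formula and the two lemmas. Theorem \ref{thm1} is proved in Section 3, and Theorems \ref{thm2} and \ref{thm3} are proved together in Section 4.

\section{Some preliminaries}

\subsection{The representation formula}

Let $k=\lceil m/2\rceil$, so that $2k\le n$. The classical fundamental solution of $\Delta^k$ is
\[
E(z)=\pm\frac{\Gamma(\frac n2-k)}{\pi^{n/2}4^k\Gamma(k)}|z|^{2k-n}\quad(2k<n),\qquad
E(z)=\pm\frac{2}{\pi^{n/2}4^k\Gamma(k)}\log|z|\quad(2k=n).
\]
Put $K=E$ for even $m$ and $K=\na E$ for odd $m$. Then $K(z)$ equals $\pm\gamma|z|^{m-n}$ or $\pm\gamma|z|^{m-n-1}z$ respectively, with $\gamma$ as in \eqref{eq:beta}. The identity $u=E*\Delta^ku$ reads
\begin{equation}\label{eq:rep}
u(x)=\int_{\R^n}K(z)\cdot\na^m u(x-z)\,dz,\qquad u\in C_0^\infty(\R^n).
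\end{equation}
Since $K$ is locally integrable and $\Om$ is bounded, Young's inequality and density extend \eqref{eq:rep} to $u\in W^{m,q}_0(\Om)$, for a.e. $x\in\Om$. For $r>0$ and a scalar or vector valued function $f$, we write
\[
I_rf(x)=\gamma\int_{|z|<r}|z|^{m-n}|f(x-z)|\,dz.
\]

\subsection{Two lemmas}

The first lemma says that small balls can only carry the energy that is lost in the weak limit.

\begin{lemma}\label{lem:balls}
Let $f_j\weak f$ in $L^q(\R^n)$, and let $a>0$ satisfy $a^q>\limsup_j\|f_j\|_q^q-\|f\|_q^q$. Then there is $r>0$ such that $\|f_j\|_{L^q(B)}\le a$ for every $j$ and every ball $B$ of radius $r$.
\end{lemma}

\begin{proof}
Otherwise there are indices $j_i$ and balls $B_i$ of radius $1/i$ with $\|f_{j_i}\|_{L^q(B_i)}>a$. Each $|f_j|^q$ is integrable, so no index occurs infinitely often, and $j_i\to\infty$. Since $\|\phi\|_{L^{q'}(B_i)}\to0$ for every $\phi\in L^{q'}$, we still have $f_{j_i}\mathbf 1_{\R^n\setminus B_i}\weak f$. Weak lower semicontinuity of the norm gives $\|f\|_q^q\le\limsup_j\|f_j\|_q^q-a^q$, contrary to the choice of $a$.
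\end{proof}

The second lemma says that this local energy alone determines the exponential constant.

\begin{lemma}\label{lem:pointwise}
Let $a,p,r,A>0$ with $pa^{q'}<1$. Let $f\in L^q(\R^n)$ satisfy $\|f\|_{L^q(B)}\le a$ for every ball $B$ of radius $r$. Then there is a function $h\ge0$ such that
\[
\exp\big(p\beta(A+I_rf)^{q'}\big)\le C(1+h)^q\quad\text{a.e.},\qquad \|h\|_q\le C\|f\|_q,
\]
where $C$ depends only on $n,m,a,p,r,A$.
\end{lemma}

\begin{proof}
Fix $\theta\in(pa^{q'},1)$ and define
\[
h(x)=\int_{|z|<r}|z|^{m-n-\theta m}|f(x-z)|\,dz.
\]
The kernel is integrable because $\theta<1$, so $\|h\|_q\le C\|f\|_q$ by Young's inequality. At a point with $h(x)<\infty$, define $\delta\in(0,r]$ by $(r/\delta)^{\theta m}=1+h(x)$. We estimate the part $|z|<\delta$ of $I_rf(x)$ by $h(x)$, and the part $\delta\le|z|<r$ by H\"older's inequality. As $(m-n)q'=-n$ and $\om_n\gamma^{q'}=1/\beta$, this gives
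\[
I_rf(x)\le\gamma\delta^{\theta m}h(x)+\gamma a\Big(n\om_n\log\frac r\delta\Big)^{1/q'}
\le\gamma r^{\theta m}+a\Big(\frac q{\theta\beta}\log(1+h(x))\Big)^{1/q'}.
\]
Hence, with $\kappa=(pa^{q'}/\theta)^{1/q'}<1$,
\[
(p\beta)^{1/q'}\big(A+I_rf(x)\big)\le C+\kappa\big(q\log(1+h(x))\big)^{1/q'}.
\]
By \eqref{eq:convex}, $p\beta(A+I_rf(x))^{q'}\le C+q\log(1+h(x))$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\subsection{The uniform bound}

Put $f_j=\na^m u_j$. Since $p<P_{n,m}(u)$ and $q'/q=m/(n-m)$, we can choose $a>0$ with
\[
a^q>1-\|\na^m u\|_q^q,\qquad pa^{q'}<1.
\]
Lemma \ref{lem:balls} provides $r>0$ such that $\|f_j\|_{L^q(B)}\le a$ for all $j$ and all balls $B$ of radius $r$. By \eqref{eq:rep}, a.e. in $\Om$,
\[
|u_j|\le I_rf_j+\gamma r^{m-n}\|f_j\|_1\le I_rf_j+A,\qquad A=\gamma r^{m-n}|\Om|^{1/q'}.
\]
Lemma \ref{lem:pointwise} now gives $e^{p\beta|u_j|^{q'}}\le C(1+h_j)^q$ with $\|h_j\|_q\le C$, where $C$ does not depend on $j$. Integrating over $\Om$, we obtain \eqref{eq:main}.\qed

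\begin{remark}
The finer form of the principle found by Hang \cite{H}, in which the exponent is governed by the largest atom of the limiting measure, follows in the same way. Suppose that $|f_j|^q\,dx\weak\mu$ as measures on $\overline\Om$ and that $a^q>\max_x\mu(\{x\})$. If the conclusion of Lemma \ref{lem:balls} failed, the centres of the balls $B_i$ in its proof would accumulate at a point $x$ with $\mu(\{x\})\ge a^q$, which is impossible. Thus the integrals in \eqref{eq:main} are bounded for all $p<(\max_x\mu(\{x\}))^{-m/(n-m)}$.
\end{remark}

\subsection{Sharpness of the exponent}

All we need is Adams' result \cite{A} that $\beta$ cannot be increased in \eqref{eq:Adams}. We include a proof to keep the paper self-contained.

\begin{lemma}\label{lem:test}
If $b>\beta$ and $B$ is a ball, then $\int_Be^{b|w|^{q'}}dx$ is unbounded on the set of $w\in C_0^\infty(B)$ with $\|\na^m w\|_q=1$.
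\end{lemma}

\begin{proof}
Translations and dilations preserve $\|\na^m w\|_q$, so we may take $B=\{|x|<2\}$. By smoothing $\min\{t_+,1\}$, choose $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\beta\|\chi'\|_q^{q'}<b$. Put $\ell(x)=\log(1/|x|)$ and $w_\lambda=\chi(\ell/\lambda)\in C_0^\infty(B)$, and let $\lambda\to\infty$. The function $\na^m w_\lambda$ vanishes outside the shell $S=\{0<\ell<\lambda\}$. On $S$, the chain rule gives
\[
\na^m w_\lambda=\lambda^{-1}\chi'(\ell/\lambda)\,\na^m\ell+O(\lambda^{-2}|x|^{-m}).
\]
By symmetry and homogeneity, $\na^m\ell$ equals $c|x|^{-m}$ or $c|x|^{-m-1}x$ for some constant $c$. In polar coordinates, $\int_SF(\ell/\lambda)|x|^{-n}dx=n\om_n\lambda\int_0^1F(t)\,dt$ for continuous $F$. Therefore \eqref{eq:rep} gives $1=w_\lambda(0)=\pm n\om_n\gamma c+O(1/\lambda)$, so that $|c|=1/(n\om_n\gamma)$. It follows that
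\[
\|\na^m w_\lambda\|_q=\lambda^{-1}(n\om_n\lambda)^{1/q}\big(|c|\,\|\chi'\|_q+o(1)\big)
=\Big(\frac\beta{n\lambda}\Big)^{1/q'}\big(\|\chi'\|_q+o(1)\big).
\]
Since $w_\lambda=1$ on a ball of volume $\om_ne^{-n\lambda}$, the function $w=w_\lambda/\|\na^m w_\lambda\|_q$ satisfies
\[
\int_Be^{b|w|^{q'}}dx\ge\om_n\exp\bigg(n\lambda\Big(\frac b{\beta\|\chi'\|_q^{q'}}-1+o(1)\Big)\bigg)\longrightarrow\infty.\qedhere
\]
\end{proof}

Now let $0<\|\na^m u\|_q<1$. Put $P=P_{n,m}(u)$ and $t=(1-\|\na^m u\|_q^q)^{1/q}$, so that $Pt^{q'}=1$. We approximate $u$ by functions of strictly smaller norm, which leaves room for a supercritical bubble.

Choose $v_j\in C_0^\infty(\Om)$ with $v_j\to u$ in $W_0^{m,q}(\Om)$ and $\|\na^m v_j\|_q<\|\na^m u\|_q$. The numbers $s_j=(1-\|\na^m v_j\|_q^q)^{1/q}$ exceed $t$ and tend to $t$. Pick $t_j\in(t,s_j)$, and then a ball $B_j\subset\Om$ so small that $|B_j|<1/j$ and $\|\na^m v_j\|_{L^q(B_j)}\le s_j-t_j$. Let $w\in C_0^\infty(B_j)$ with $\|\na^m w\|_q=1$. Integrating separately outside and inside $B_j$, we get
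\[
\|\na^m(v_j+t_jw)\|_q^q\le\|\na^m v_j\|_q^q+s_j^q=1.
\]
With $\kappa_j=t/t_j<1$ we have $t|w|\le\|v_j\|_\infty+\kappa_j|v_j+t_jw|$. Hence, by \eqref{eq:convex},
\[
P\beta|v_j+t_jw|^{q'}\ge\frac\beta{\kappa_j}|w|^{q'}-C_j,
\]
where $C_j$ does not depend on $w$. Since $\beta/\kappa_j>\beta$, Lemma \ref{lem:test} yields a choice $w=w_j$ for which $u_j=v_j+t_jw_j$ satisfies
\[
\int_\Om e^{P\beta|u_j|^{q'}}dx\ge j.
\]
The functions $\na^m w_j$ are bounded in $L^q$ and supported in sets of measure tending to zero. They therefore tend weakly to zero, and $u_j\weak u$ in $W_0^{m,q}(\Om)$. Finally, $s_j-t_j\to0$ implies $\|\na^m u_j\|_q^q\to\|\na^m u\|_q^q+t^q=1$. Dividing $u_j$ by its norm, which is at most $1$, thus preserves the weak limit and does not decrease the integrals. This completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}

We first localize \eqref{eq:rep}. For every $r>0$ there is $C_r=C(n,m,r)$ such that
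\begin{equation}\label{eq:local}
|v|\le I_r(\na^m v)+C_r\|v\|_q\quad\text{a.e.},\qquad v\in W^{m,q}(\R^n).
\end{equation}
Indeed, let $\eta\in C_0^\infty(\{|z|<r\})$ with $0\le\eta\le1$ and $\eta=1$ near the origin. For $v\in C_0^\infty(\R^n)$, write $K=\eta K+(1-\eta)K$ in \eqref{eq:rep} and integrate by parts in the second term. This gives
\[
v=(\eta K)*\na^m v+\psi*v,
\]
where $\psi=\Delta^{k}((1-\eta)K)$ for even $m$ and $\psi=\operatorname{div}\Delta^{k-1}((1-\eta)K)$ for odd $m$. The function $\psi$ is smooth, and for $|z|\geq r$ it equals $\Delta^kE=0$. The identity extends to $W^{m,q}(\R^n)$ by density, and \eqref{eq:local} follows with $C_r=\|\psi\|_{q'}$.

In both theorems the norm has the form $N(v)=(\|Dv\|_q^q+\|Tv\|_q^q)^{1/q}$. In Theorem \ref{thm3} we take $D=\na^m$ and $T=I$. In Theorem \ref{thm2} we take $D=(\Delta-I)^{m/2}$ and $T=0$ for even $m$, and $T=(\Delta-I)^{(m-1)/2}$ and $D=\na T$ for odd $m$. In each case $D-\na^m$ is zero or has order at most $m-2$.

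The hypothesis on $p$ allows us to choose $0<a_0<a$ with $a_0^q>1-N(u)^q$ and $pa^{q'}<1$. Since $Tu_j\weak Tu$ in $L^q$,
\[
\limsup_j\|Du_j\|_q^q-\|Du\|_q^q\le1-\|Tu\|_q^q-\|Du\|_q^q<a_0^q.
\]
By Lemma \ref{lem:balls}, $\|Du_j\|_{L^q(B)}\le a_0$ for all $j$ and all balls $B$ of sufficiently small radius. The weakly convergent sequence $u_j$ is bounded in $W^{m,q}(\R^n)$. Hence $(D-\na^m)u_j$ is bounded in $W^{1,q}(\R^n)$, and by the Sobolev inequality in $L^s(\R^n)$ for some $s>q$. Its norm in $L^q(B)$ is then at most $C|B|^{1/q-1/s}$. Consequently there is $r>0$ such that
\[
\|\na^m u_j\|_{L^q(B)}\le a\qquad\text{for all $j$ and all balls $B$ of radius $r$.}
\]
Now \eqref{eq:local} and Lemma \ref{lem:pointwise}, with $A=C_r\sup_j\|u_j\|_q$, give
\[
e^{p\beta|u_j|^{q'}}\le C(1+h_j)^q\quad\text{a.e. in $\R^n$},\qquad\|h_j\|_q\le C,
\]
with $C$ independent of $j$.

To conclude, we distinguish large and small values of $u_j$, as in \cite{LL2}. Where $|u_j|>1$, the last estimate yields $\Phi_{n,m}(p\beta|u_j|^{q'})\le C(|u_j|+h_j)^q$. Where $|u_j|\le1$, we have $\Phi_{n,m}(p\beta|u_j|^{q'})\le e^{p\beta}|u_j|^q$, because $iq'\ge q$ for $i\ge q-1$. Therefore
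\[
\int_{\R^n}\Phi_{n,m}\big(p\beta|u_j|^{q'}\big)\,dx\le C\big(\|u_j\|_q+\|h_j\|_q\big)^q\le C,
\]
and both theorems are proved.\qed

\end{document}
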